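\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Jb}{\overline{\mathcal J}_\mu}
\newcommand{\col}{\colon}

\begin{document}

\title{On the simultaneous resolution of Abel maps for nodal curves}
\author{Claude}
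\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study semistable models of the $d$-fold product of a smoothing of a nodal curve that resolve the Abel maps for all polarizations and all invertible sheaves at once. Abreu, Coelho and Pacini constructed such models for curves with two components. We construct them for every nodal curve and every $d$, after one base change whose degree depends only on the genus. We also determine by excluded minors exactly when no base change is needed, and in that case we give an explicit sequence of blowups.
\end{abstract}

\section{Introduction}

\subsection{History}
The degree-$d$ Abel map of a smooth pointed curve $(C,P)$, twisted by an invertible sheaf $L$, takes $(Q_1,\dots,Q_d)$ to $L(dP-Q_1-\dots-Q_d)$. Its fibers describe the complete linear series on $C$, so one would like to follow it as $C$ degenerates to a nodal curve. A natural target is then Esteves' compactified Jacobian \cite{E01}, which depends on a polarization. In general the Abel map of the family is only rational, and its source has to be modified.

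Abel maps were constructed for integral curves by Altman and Kleiman \cite{AK}, in degree one by Caporaso and Esteves \cite{CE}, and for curves of compact type by Coelho and Pacini \cite{CP}. Degree two is studied in \cite{CEP}, \cite{Pac} and \cite{AAP2}. Abreu, Coelho and Pacini \cite{ACP} treated all degrees for curves with two smooth components. They desingularize the $d$-fold product recursively, blowing up diagonals and products of components, and their desingularization depends neither on the polarization nor on $L$.

Later work uses tropical and logarithmic geometry. The universal Abel--Jacobi section was resolved in \cite{Ho}, \cite{MW} and \cite{AP2}. For a smoothing of a curve with smooth components, Abreu, Andria and Pacini \cite[Theorem A]{AAP} showed that a unimodular triangulation of a hypercube resolves a given Abel map locally, provided it is compatible with the tropical Abel map. They deduced that degree-one Abel maps are always morphisms. Their introduction also reports a toric construction for circular curves with the trivial polarization. In higher degree, these results concern one polarization and one sheaf at a time.

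Our purpose is to extend the theorem of \cite{ACP} to all nodal curves while keeping its independence of these choices, and to find the exact range in which it holds without base change.

\subsection{Main results}
Let $\C\to B=\Spec K[[t]]$ be a regular smoothing of a nodal curve $C$, with a section $\sigma$. Let $\Gamma$ be the dual graph of $C$. Given a polarization $\mu$ and an invertible sheaf $\L$ on $\C$ of the same degree, we have the Abel map
\[
\alpha^d_\L\col\C^d\dashrightarrow\Jb,\qquad (Q_1,\dots,Q_d)\mapsto\L(d\sigma-Q_1-\dots-Q_d).
\]
Set $B_N:=\Spec K[[t^{1/N}]]$. A \emph{model of $\C^d$ over $B_N$} is a normal integral scheme with a proper birational map to $\C^d\times_BB_N$. It is \emph{semistable} if it is regular and its special fiber is a reduced divisor with strict normal crossings. It is a \emph{simultaneous resolution} if $\alpha^d_\L$ extends to it for every $\mu$ and every $\L$. In this language, \cite{ACP} gives a semistable simultaneous resolution over $B$ when $C$ has two smooth components. Our main theorem is the following.

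\begin{thm}\label{thm:A}
For every $b\ge1$ there is an integer $N=N(b)$ with the following property. If $C$ is any nodal curve and $\min\{d,b_1(\Gamma)\}\le b$, then $\C^d$ has a projective semistable simultaneous resolution over $B_N$.
\end{thm}

Thus a single base change, depending only on the genus, serves all degrees, all polarizations and all sheaves, in every characteristic. The uniformity in $d$ is the main point, since general semistable reduction gives no control of $N$ as the dimension grows.

The base change cannot be omitted. Consider the matrix whose rows are the signed incidence vectors of all the cycles of $\Gamma$. Let $N_d(\Gamma)$ be the least common denominator of the entries of the inverses of its invertible square submatrices of size at most $d$. We set $N_d(\Gamma):=1$ if there are no cycles.

\begin{thm}\label{thm:B}
Let $C$ be any nodal curve. Then $\C^d$ has a simultaneous resolution over $B_N$ with reduced special fiber if and only if $N_d(\Gamma)$ divides $N$.
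\end{thm}

It follows that $N(b)$ must tend to infinity with $b$ (Remark~\ref{rem:lower}). Next we characterize the case $N=1$. Let $G_2$ and $G_3$ be the graphs obtained from a triangle by doubling two of its sides and all three of its sides, respectively.

\begin{thm}\label{thm:C}
Assume that the components of $C$ are smooth, and let $d\ge2$. The following are equivalent.
\begin{enumerate}
\item A sequence of blowups of $\C^d$ along strict transforms of diagonals and of products of subcurves gives a semistable simultaneous resolution over $B$.
\item For some polarization, all the maps $\alpha^d_\L$ extend to one model over $B$ with reduced special fiber.
\item $\Gamma$ has no $K_4$ minor and, if $d\ge3$, no $G_3$ minor.
\end{enumerate}
\end{thm}

The sequence in (1) is explicit. Condition (3) holds for all $d$ if, for instance, some vertex of $\Gamma$ lies on every cycle. Finally, we determine how far the recursive scheme of \cite{ACP} can go, even for a single polarization and sheaf.

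\begin{thm}\label{thm:D}
Assume that the components of $C$ are smooth, and fix $\mu$ and $\L$. The following are equivalent.
\begin{enumerate}
\item There are regular models $W_d$ of $\C^d$ over $B$, for $d\ge1$, such that $W_1=\C$, each $W_{d+1}$ is a small modification of $W_d\times_B\C$, and $\alpha^d_\L$ extends to $W_d$.
\item $\Gamma$ has no $G_2$ minor.
\item Each block of $\Gamma$ is a union of internally disjoint paths joining two vertices.
\end{enumerate}
In this case the $W_d$ can be chosen as in Theorem~\ref{thm:C}(1).
\end{thm}

All four results rest on Theorem~\ref{thm:local}, a necessary and sufficient local condition expressed by one monomial for each cycle of $\Gamma$. Its proof adopts the tropical point of view of \cite{AP2} and \cite{AAP}.

We do not determine in general the least $N$ for which a \emph{semistable} simultaneous resolution exists. For curves with smooth components, we show that it equals $N_d(\Gamma)$ when $d=2$ and when $N_d(\Gamma)=1$ (Remark~\ref{rem:optimal}).

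\subsection{Notation and terminology}
The field $K$ is algebraically closed. Curves are connected, projective and nodal. The surface $\C$ is regular, the generic fiber of $\C\to B$ is smooth, and $P:=\sigma(0)$. A proper birational map is \emph{small} if it is a local isomorphism outside a subset of codimension at least $2$ of its source.

We write $V$ and $E$ for the sets of vertices and edges of $\Gamma$, and identify subcurves with subsets of $V$ and nodes with edges. Each edge $e$ is oriented, from $e^-$ to $e^+$; we choose the orientation as convenient. For $z\in\R^V$ define $\delta z\in\R^E$ by $\delta z(e):=z(e^+)-z(e^-)$. For a subcurve $Y$, we write $\delta Y$ for $\delta$ of its indicator function. The support of $\delta Y$ consists of the $k_Y$ \emph{extremal nodes} of $Y$. If $Y$ and its complement $Y^c$ are nonempty and connected, $\delta Y$ is a \emph{bond}.

A \emph{cycle} is an oriented closed path without repeated vertices or edges, viewed as a vector $\gamma\in\{0,\pm1\}^E$. We have $\langle\gamma,\delta z\rangle=0$ for all $z$. A \emph{minor} is obtained from a subgraph by contracting edges; parallel edges are kept. A \emph{block} of a loopless graph is a maximal connected subgraph without a cut vertex.

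For each node $e$, choose on an \'etale neighborhood of $e$ in $\C$ equations $x$ and $y$ of the branches at $e^+$ and $e^-$, with $xy=t$. Given a closed point $Q=(Q_1,\dots,Q_d)$ of $\C^d$, let $I$ be the set of indices $i$ such that $Q_i$ is a node, and denote this node by $e_i$. On a connected \'etale neighborhood $U$ of $Q$, which we shrink freely, we obtain functions $x_i,y_i$ for $i\in I$. They define a smooth map
\begin{equation}\label{eq:chart}
U\longrightarrow A:=\Spec K[[t]][x_i,y_i\mid i\in I]/(x_iy_i-t\mid i\in I).
\end{equation}
If the components of $C$ are smooth, we use Zariski neighborhoods.

\section{Jacobians and Abel maps}

A \emph{polarization} is a vector $\mu\in\mathbb Q^V$ whose sum, called its degree, is an integer. Let $F$ be a torsion-free rank-$1$ sheaf on $C$ of that degree, and let $F_Y$ be its restriction to a subcurve $Y$ modulo torsion. Then $F$ is \emph{quasistable} if
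\[
\beta_F(Y):=\deg F_Y-\mu(Y)+k_Y/2\ge0
\]
for every proper subcurve $Y$, with strict inequality when $P\in Y$. The fine moduli scheme $\Jb$ of quasistable sheaves on $\C/B$ is projective over $B$; see \cite{E01} and \cite[Section 2.2]{CEP}.

Let $\widetilde C_v$ be the normalization of the component $v$, and let $F_v$ be the pullback of $F$ to $\widetilde C_v$ modulo torsion. The \emph{type} of $F$ consists of the set $S$ of nodes where $F$ is not invertible and the vector $(\deg F_v)_v$. It determines $\beta_F$, because
\[
\deg F_Y=\sum_{v\in Y}\deg F_v+\#\{e\in S\mid e^+,e^-\in Y\}.
\]
We use two facts from the stratification theorem of Melo and Viviani \cite{MV}.
\begin{itemize}
\item[(J1)] A set $S$ occurs in a quasistable type if and only if $\Gamma\setminus S$ is connected.
\item[(J2)] The sheaves of a given quasistable type form a locally closed subvariety of $\Jb$, isomorphic to a component of the Picard scheme of the normalization of $C$ at $S$. In particular, $F\mapsto(F_v)_v$ is an affine morphism from this stratum to $\prod_v\Pic(\widetilde C_v)$.
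\end{itemize}

\begin{Rem}\label{rem:classes}
Every component of $C$ meets a section of $\C/B$, so every vector of $\Z^V$ is the multidegree of some $\L$. The vectors of total degree $0$, modulo the multidegrees of divisors supported on $C$, form a finite group, the \emph{degree class group}. If $\L'\otimes\L^{-1}$ has trivial class, then on the generic fiber it agrees with a sheaf of multidegree $0$. Hence $\alpha^d_\L$ and $\alpha^d_{\L'}$ differ by an automorphism of $\Jb$.
\end{Rem}

Fix $Q$ and $\L$. Let $D\in\Z^V$ be obtained from the multidegree of $\L(d\sigma)$ by subtracting the vertex $e_i^-$ for each $i\in I$, and the component containing $Q_i$ for each $i\notin I$. Define the \emph{type} $(S_\theta,D_\theta)$ of a vector $\theta\in\R^E$ by
\[
S_\theta:=\{e\mid\theta_e\notin\Z\},\qquad
D_\theta:=D+\sum_{e\in E}\bigl(\lfloor\theta_e\rfloor e^+-\lceil\theta_e\rceil e^-\bigr).
\]
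The next two lemmas are versions of known facts on tropical quasistable divisors; see \cite[Theorem 5.6]{AP1} and \cite{AP2}. The underlying cell decomposition goes back to Oda and Seshadri \cite{OS}. We prove the statements in the form we need.

\begin{Lem}\label{lem:unique}
If $\theta$ and $\theta'=\theta+\delta z$ both have quasistable type, then $\theta=\theta'$.
\end{Lem}
\begin{proof}
For the type of $\theta$ we have
\[
\beta_\theta(Y)=D(Y)-\mu(Y)+\sum_{\delta Y(e)=1}\bigl(\lfloor\theta_e\rfloor+\tfrac12\bigr)-\sum_{\delta Y(e)=-1}\bigl(\lceil\theta_e\rceil-\tfrac12\bigr).
\]
Suppose that $z$ is not constant, and let $Y$ be the set where it is largest. Then $\theta'_e>\theta_e$ if $\delta Y(e)=1$, and $\theta'_e<\theta_e$ if $\delta Y(e)=-1$. Therefore
\[
\beta_\theta(Y)+\beta_{\theta'}(Y^c)=\sum_{\delta Y(e)=1}\bigl(\lfloor\theta_e\rfloor+1-\lceil\theta'_e\rceil\bigr)+\sum_{\delta Y(e)=-1}\bigl(\lfloor\theta'_e\rfloor+1-\lceil\theta_e\rceil\bigr)\le0.
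\]
Since $P$ lies on $Y$ or on $Y^c$, this contradicts quasistability.
\end{proof}

Let $R$ be a discrete valuation ring with a map $\Spec R\to U$ that takes the closed point to $Q$ and under which $t\ne0$. Set
\[
\xi(R):=\sum_{i\in I}\frac{\val(x_i)}{\val(t)}\,e_i\in\R^E.
\]
By properness, $\alpha^d_\L$ induces a map $\Spec R\to\Jb$, that is, a sheaf $\F$ on $\C_R$. Its closed fiber $F$ is the \emph{limit along $R$}.

\begin{Lem}\label{lem:limit}
There is $z\in\R^V$ such that $F$ has the type of $\delta z-\xi(R)$. Moreover, each $F_v$ is defined over $K$.
\end{Lem}
\begin{proof}
Let $\varpi$ be a uniformizer of $R$, and set $n:=\val(t)$ and $\xi:=\xi(R)$. Let $\rho$ be the minimal resolution of $\C_R$. Over a node $e$ we have a chain $E_0,\dots,E_n$, where $E_0$ and $E_n$ are the branches at $e^-$ and $e^+$, and $x$ has order $k$ along $E_k$. If $e_i=e$, the section $q_i$ given by the $i$-th projection meets $E_{\val(x_i)}$.

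The sheaf $\F$ has depth $2$ at closed points, so it is reflexive. After completion at $e$ it is therefore isomorphic to the ideal $(x,\varpi^a)$ for some $0\le a<n$, where $a=0$ exactly when $F$ is invertible at $e$. It follows that $\M:=\rho^*\F/\text{torsion}$ is invertible. For $0<k<n$, its degree on $E_k$ is $1$ if $k=a$ and $0$ otherwise. Its pullback to $\widetilde C_v$ is an invertible quotient of the pullback of $F$, hence equals $F_v$. Comparing generic fibers, we get
\[
\M\cong\rho^*\L\Bigl(d\sigma-\sum_iq_i-\sum_Zc_ZZ\Bigr),
\]
where $Z$ runs over the components of the closed fiber and $c_Z\in\Z$. Thus $F_v$ is the pullback of $\L(d\sigma)$ twisted by points lying over the $Q_i$ and the nodes. This proves the second statement.

Put $z(v):=c_v/n$ and $\theta:=\delta z-\xi$. On the chain over $e$, let $m_k:=c_{E_k}-c_{E_{k-1}}$. The degree of $\O(-\sum c_ZZ)$ on $E_k$ is $m_k-m_{k+1}$ for $0<k<n$. Hence, for $1\le k\le n$,
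\[
m_k=m_n+\#\{i\in I\mid e_i=e,\ \val(x_i)\ge k\}+\begin{cases}1&\text{if }a\ge k,\\0&\text{otherwise.}\end{cases}
\]
Summing over $k$ gives $\theta_e=m_n+a/n$. So $e\in S_\theta$ if and only if $a\ne0$, and
\[
m_n=\lfloor\theta_e\rfloor,\qquad m_1=\lceil\theta_e\rceil+\#\{i\in I\mid e_i=e\}.
\]
The chain contributes $m_n$ to the degree of $\M$ on $e^+$ and $-m_1$ to its degree on $e^-$. Therefore $\deg F_v=D_\theta(v)$ for all $v$.
\end{proof}

\section{Desingularizations}\label{sec:des}

The scheme $A$ in \eqref{eq:chart} is the toric scheme of the cube $[0,1]^I$, whose coordinates we denote by $p_i$. An affine function is \emph{$N$-integral} if it has the form $m=k/N+\sum n_ip_i$ with $k,n_i\in\Z$. We then put $\chi^m:=t^{k/N}\prod x_i^{n_i}$. For a rational polytope $\Pi$ in the cube, let $A_\Pi$ be the spectrum of the $K[[t^{1/N}]]$-algebra generated by the $\chi^m$ with $m\ge0$ on $\Pi$. For a rational polyhedral subdivision $\PP$ of the cube, these schemes glue to a normal scheme $A_\PP$, proper and birational over $A\times_BB_N$. Set $U_\PP:=U\times_AA_\PP$. We recall the following facts from \cite[Chapter IV, \S3]{KKMS}.
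\begin{itemize}
\item[(T1)] The scheme $A_\PP$ over $B_N$ is the normalized base change of the one over $B$.
\item[(T2)] The components of its special fiber correspond to the vertices $p$ of $\PP$. The multiplicity of a component is the least common denominator of the coordinates of $Np$.
\item[(T3)] If $\PP$ is a triangulation that is unimodular for the lattice $\frac1N\Z^I$, then $A_\PP$ is semistable.
\item[(T4)] Cutting $\PP$ along the hyperplane $m=m'$ gives the normalized blowup of the fractional ideal $(\chi^m,\chi^{m'})$.
\end{itemize}
The image of $U$ is an open set containing the origin of $A$, so every component in (T2) occurs in $U_\PP$, with the same multiplicity.

For the rest of this section, $N=1$ and the components of $C$ are smooth. For distinct indices $i$ and $j$, let $\Delta_{ij}$ and $(Y\times Z)_{ij}$ be the inverse images of the diagonal and of a product of subcurves under the projection $\C^d\to\C^2$ to the factors $i$ and $j$. We call them \emph{elementary divisors} of the pair $\{i,j\}$. Note that $(Y\times Z)_{ij}$ is itself a product of subcurves, the other factors being $C$.

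We say that $(Y\times Z)_{ij}$ is \emph{active} at $Q$ if $Q_i$ and $Q_j$ are extremal nodes of $Y$ and $Z$, respectively. Its \emph{sign} is then $\delta Y(e_i)\,\delta Z(e_j)$. On $U$ it is the reduced toric divisor given by the vertices of the cube where $h=1$, for a function
\begin{equation}\label{eq:h}
h=(p_i\text{ or }1-p_i)\cdot(p_j\text{ or }1-p_j),
\end{equation}
and the sign is the coefficient of $p_ip_j$ in $h$.

We say that $\Delta_{ij}$ is \emph{active} at $Q$, with sign $-1$, if $Q_i=Q_j$ is a node. In this case
\[
\operatorname{div}(x_i-x_j)=\Delta_{ij}+V(x_i,x_j),\qquad \operatorname{div}(x_i)=V(x_i,y_j)+V(x_i,x_j)
\]
on $U$. So on any normal small modification of $U$, the strict transforms of $\Delta_{ij}$ and $V(x_i,y_j)$ have isomorphic ideal sheaves, and hence the same blowup; compare \cite[Remark 3.1]{ACP}. We may thus treat $\Delta_{ij}$ as the divisor with $h=p_i(1-p_j)$. An elementary divisor that is not active is Cartier near $Q$.

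Let $T$ be an oriented forest with edge set $I$. The \emph{form} of a path in $T$ is the sum of $\pm p_k$ over its edges $k$, where the sign records the direction in which $k$ is traversed. Two distinct edges $i,j$ in the same component of $T$ are \emph{linked}. We then write $[i,j]$ for the smallest path containing them, $\ell_{ij}$ for its form (defined up to sign), and $\epsilon_{ij}$ for the product of the coefficients of $p_i$ and $p_j$ in $\ell_{ij}$.

\begin{Prop}\label{prop:blowup}
Consider a finite sequence of elementary divisors. Assume the following at $Q$.
\begin{itemize}
\item[(a)] A pair $\{i,j\}$ has an active divisor in the sequence if and only if it is linked, and its first active divisor has sign $-\epsilon_{ij}$.
\item[(b)] If $[i',j']\subsetneq[i,j]$, then the first active divisor of $\{i',j'\}$ precedes that of $\{i,j\}$.
\end{itemize}
Then blowing up the strict transforms of these divisors, in order, gives $U_\PP$ over $U$, where $\PP$ is cut out by the hyperplanes $\ell_{ij}=k$ for all linked pairs and all $k\in\Z$. The map $U_\PP\to U$ is small. If $T$ is connected, then $U_\PP$ is semistable.
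\end{Prop}
\begin{proof}
Introduce variables $s_a$ for the vertices of $T$, with one of them set to $0$ in each component, and write $p_k=s_{k^+}-s_{k^-}$. This is a unimodular change of coordinates, and the forms of paths become the differences $s_a-s_{a'}$. So these forms are a totally unimodular system. By \cite[Chapter 19]{Sch}, a nonempty polytope defined by integer bounds on them has two properties:
\begin{itemize}
\item[(i)] its vertices are integral;
\item[(ii)] every integral affine function that is nonnegative on it is a nonnegative integer combination of the defining inequalities and the constant $1$.
\end{itemize}

Call a pair \emph{treated} once its first active divisor has been blown up. We show by induction that, at each stage, the scheme is given by the hyperplanes $\ell_{ij}=k$ of the treated pairs. By (i), such a subdivision has no vertices other than those of the cube, so the modification is small. In particular, divisors that are not active stay Cartier and have no effect.

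Consider an active divisor of $\{i,j\}$, with function $h$ as in \eqref{eq:h}, and a maximal cell $\Pi$ of the current subdivision. On $A_\Pi$, the ideal $\mathfrak a$ of the strict transform is generated by the $\chi^m$ such that $m\ge h$ at the vertices of $\Pi$. Write $\ell:=\ell_{ij}=ap_i+g+a'p_j$, where $a,a'\in\{\pm1\}$ and $g$ involves only the inner edges of $[i,j]$. We have the identity
\begin{equation}\label{eq:binom}
\epsilon_{ij}\,p_ip_j=\binom{\ell}{2}+\binom{g}{2}-\binom{ap_i+g}{2}-\binom{g+a'p_j}{2}.
\end{equation}
By (b), each of $g$, $ap_i+g$ and $g+a'p_j$ is, up to sign, zero, a coordinate, or the form of a treated pair. So each takes at most two consecutive values at the vertices of $\Pi$. Hence the last three terms of \eqref{eq:binom} agree at these vertices with integral affine functions.

If $\ell$ also lies between two consecutive integers on $\Pi$, then $h$ agrees at the vertices with an integral affine function, and $\mathfrak a$ is principal. This is always so when $\{i,j\}$ is already treated.

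Otherwise $\ell(\Pi)=[k-1,k+1]$ for an integer $k$, and the divisor has sign $-\epsilon_{ij}$ by (a). At the vertices of $\Pi$ we have
\[
\binom\ell2=\binom k2+(k-1)(\ell-k)+\max\{0,\ell-k\}.
\]
Thus $h=\min\{m,m'\}$ there, for integral affine functions with $m'-m=k-\ell$. In particular $\chi^m,\chi^{m'}\in\mathfrak a$. Let $\Pi'$ and $\Pi''$ be the parts of $\Pi$ where $\ell\le k$ and $\ell\ge k$. By (i), the vertices of $\Pi'$ are vertices of $\Pi$, so $\mathfrak a$ generates the ideal $(\chi^m)$ on $A_{\Pi'}$. By (ii), the ring of $A_{\Pi'}$ is generated over that of $A_\Pi$ by $\chi^{m'}/\chi^m$. Hence $A_{\Pi'}$ is the chart of the blowup of $\mathfrak a$ on which $\chi^m$ generates. Likewise, $A_{\Pi''}$ is the chart of $\chi^{m'}$. The union of these two charts is proper over $A_\Pi$, so it is the whole blowup. This completes the induction.

If $T$ is connected, the final hyperplanes are all those of the form $s_a-s_{a'}=k$. Their chambers are obtained by fixing the integer parts of the $s_a$ and the order of the fractional parts. These are unimodular simplices (the alcoves of \cite{LP}), and (T3) applies.
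\end{proof}

A \emph{string} is a set of edges such that, for any two distinct members $e,f$, there is a subcurve $Y_{ef}$ with $\delta Y_{ef}=e-f$. Every cycle has the same coefficient on all edges of a string. Given a partition of $E$ into strings and $j\ge2$, let $\mathbf S_j$ be the following sequence:
\begin{quote}
for $i=j-1,j-2,\dots,1$, take $\Delta_{ij}$, and then $(Y_{ef}\times Y_{ef})_{ij}$ for all distinct $e,f$ in a common string.
\end{quote}
For each string $c$, arrange the indices $i\in I$ with $e_i\in c$ in increasing order as the edges of a directed path. Let $T_Q^{\mathrm{str}}$ be the disjoint union of these paths.

\begin{Cor}\label{cor:string}
The sequence $\mathbf S_2,\dots,\mathbf S_d$ satisfies (a) and (b) for $T_Q^{\mathrm{str}}$, at every $Q$.
\end{Cor}
\begin{proof}
A pair $i<j$ has an active divisor exactly when $e_i$ and $e_j$ lie in one string, and then $\epsilon_{ij}=1$. The first such divisor is $\Delta_{ij}$ if $e_i=e_j$. Otherwise it is $(Y\times Y)_{ij}$ with $\delta Y=\pm(e_i-e_j)$. In both cases the sign is $-1$. Finally, if $[i',j']\subsetneq[i,j]$ with $i'<j'$, then either $j'<j$, or $j'=j$ and $i'>i$.
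\end{proof}

\section{Local conditions}

In this section $C$ is any nodal curve. For a closed point $Q$ of $\C^d$ and a cycle $\gamma$, set
\[
\ell_\gamma:=\sum_{i\in I}\gamma(e_i)\,p_i,\qquad x_\gamma:=\prod_{i\in I}x_i^{\gamma(e_i)}.
\]
Let $\HH_Q$ be the subdivision of $[0,1]^I$ by the hyperplanes $\ell_\gamma=k$, for all cycles $\gamma$ and all $k\in\Z$.

\begin{Thm}\label{thm:local}
Fix a polarization $\mu$. Let $W\to U$ be a dominant map of finite type from a normal integral scheme, and let $w$ be a closed point over $Q$. The following are equivalent.
\begin{enumerate}
\item For every $\L$, the rational map $W\dashrightarrow\Jb$ induced by $\alpha^d_\L$ is defined at $w$.
\item For every cycle $\gamma$ and every $k\in\Z$, either $x_\gamma/t^k$ or its inverse lies in $\O_{W,w}$.
\end{enumerate}
In particular, condition (1) does not depend on $\mu$.
\end{Thm}
\begin{proof}
An \emph{arc} will be a discrete valuation ring $R$ of the function field of $W$ that dominates $\O_{W,w}$. Note that $\val(x_\gamma)/\val(t)=\langle\gamma,\xi(R)\rangle$.

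Given a rational $B$-map from $W$ to a proper $B$-scheme, let $G_w$ be the fiber over $w$ of the closure of its graph. A Noetherian local domain that is not a field is dominated by a discrete valuation ring of its fraction field. So every point of $G_w$, closed or not, is the center of an arc. By Zariski's Main Theorem, the map is defined at $w$ if and only if $G_w$ is finite. Taking $\mathbb P^1_B$ as the target, we obtain the following for a nonzero rational function $g$.
\begin{itemize}
\item[$(*)$] If one of the cases $\val(g)>0$, $\val(g)=0$, $\val(g)<0$ occurs for no arc, then $g$ or $1/g$ lies in $\O_{W,w}$. If $g$ or $1/g$ lies in $\O_{W,w}$, then the same case occurs for all arcs.
\end{itemize}

Assume (2), and fix $\L$. Let $R$ and $R'$ be arcs, with vectors $\xi$ and $\xi'$. By $(*)$, the numbers $\langle\gamma,\xi\rangle$ and $\langle\gamma,\xi'\rangle$ have the same floor and the same ceiling, for every cycle $\gamma$. Let $\theta=\delta z-\xi$ be given by Lemma~\ref{lem:limit}. By (J1) there is a spanning tree $\tau$ on which $\theta$ is integral. Choose $z'$ so that $\theta':=\delta z'-\xi'$ agrees with $\theta$ on $\tau$. For $e\notin\tau$, let $\gamma$ be the cycle in $\tau\cup\{e\}$ with $\gamma(e)=1$. Then
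\[
\theta_e+\langle\gamma,\xi\rangle=\theta'_e+\langle\gamma,\xi'\rangle=-\sum_{f\in\tau}\gamma(f)\theta_f\in\Z.
\]
Hence $\theta$ and $\theta'$ have the same type. By Lemmas~\ref{lem:unique} and~\ref{lem:limit}, this is the type of the limit along $R'$.

So the set $G_w$ of the Abel map lies in a single stratum (J2). By the second statement of Lemma~\ref{lem:limit}, the generic point of each irreducible component of $G_w$ maps to a closed point of $\prod_v\Pic(\widetilde C_v)$. Each component is therefore both proper and affine. Thus $G_w$ is finite, and (1) holds.

Now assume (1), and fix $\gamma$. We claim that if $\langle\gamma,\xi(R)\rangle$ is an integer for one arc $R$, then it is an integer for all arcs. Choose a spanning tree $\tau$ containing all edges of $\gamma$ but one, and choose $z$ so that $\theta:=\delta z-\xi(R)$ vanishes on $\tau$. Then $\theta$ is also integral on the remaining edge of $\gamma$, so $S_\theta$ is disjoint from $\tau$ and from $\gamma$. By (J1) there is a quasistable type $(S_\theta,D')$. By Remark~\ref{rem:classes} we can choose $\L$ so that $D_\theta=D'$. By Lemmas~\ref{lem:unique} and~\ref{lem:limit}, the limit along $R$ is then invertible at the nodes of $\gamma$. Since $\alpha^d_\L$ is defined at $w$, the same holds along every arc $R'$. Lemma~\ref{lem:limit} now gives a vector $\delta z'-\xi(R')$ that is integral on $\gamma$. Pairing it with $\gamma$ proves the claim.

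If $\langle\gamma,\xi(R)\rangle$ is never an integer, then $\val(x_\gamma/t^k)$ is never zero, and (2) follows from $(*)$. If it is always an integer, then $\val(x_\gamma^2/t^{2k+1})$ is never zero, so by $(*)$ its sign does not depend on the arc. As this holds for all $k$, the integer $\langle\gamma,\xi(R)\rangle$ does not depend on $R$. Again (2) follows from $(*)$.
\end{proof}

\begin{Cor}\label{cor:minimal}
There is a projective model $\U^d$ of $\C^d$ over $B$ whose pullback to $U$ is $U_{\HH_Q}$, for every $Q$. For a model $W$ over $B_N$, the following are equivalent:
\begin{enumerate}
\item $W$ is a simultaneous resolution;
\item for some polarization, all the $\alpha^d_\L$ extend to $W$;
\item $W\to\C^d$ factors through $\U^d$.
\end{enumerate}
In particular, if near each $Q$ the model $W$ has the form $U_\PP$ with $\PP$ refining $\HH_Q$, then $W$ is a simultaneous resolution.
\end{Cor}
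\begin{proof}
A rational map on a model is a morphism once it is defined at the closed points, and this can be checked \'etale locally. So Theorem~\ref{thm:local} shows that (1) and (2) are equivalent. Fix $\mu$, choose one $\L$ in each degree class, and let $\U^d$ be the normalization of the closure of the graph of the product of these finitely many Abel maps. By Remark~\ref{rem:classes}, a dominant map from a normal integral scheme to $\C^d$ factors through $\U^d$ if and only if all the $\alpha^d_\L$ extend to its source. This gives the equivalence with (3). By (T4), condition (2) of Theorem~\ref{thm:local} says that $W\to U$ factors through $U_{\HH_Q}$ near $w$. Hence $U_{\HH_Q}$ and the pullback of $\U^d$ dominate each other over a neighborhood of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first show that $N_d(\Gamma)$ is the least common denominator of the vertices of all the $\HH_Q$. Let $p$ be such a vertex, and let $J:=\{i\mid p_i\notin\Z\}$. There are $|J|$ cycles such that the matrix $M=(\gamma(e_i))_{\gamma,\,i\in J}$ is invertible and $M(p_i)_{i\in J}$ is integral. The edges $e_i$, $i\in J$, are distinct because $M$ is invertible. So $N_d(\Gamma)\,p$ is integral. Conversely, let $M$ be an invertible submatrix of size at most $d$. Take for $Q$ the nodes indexing its columns, followed by smooth points. Then each column of $M^{-1}$ is congruent modulo integers to a vertex of $\HH_Q$.

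If $N_d(\Gamma)$ divides $N$, then the normalization of $\U^d\times_BB_N$ has reduced special fiber, by (T1) and (T2). Conversely, let $W$ be a simultaneous resolution over $B_N$ with reduced special fiber. The map $W\to\U^d$ is surjective. So each component of the special fiber of $\U^d$ is dominated by a component of that of $W$, along which $t$ has order $N$. Its multiplicity therefore divides $N$. By (T2), $N_d(\Gamma)$ divides $N$.
\end{proof}

\begin{Rem}\label{rem:lower}
Let $\Gamma$ be a polygon with $d\ge3$ sides, all doubled, and select one edge on each side. Every vector of $\{0,1\}^d$ is the restriction of a cycle to the selected edges. For $2\le k\le d$, the $k\times k$ matrix with zeros on the diagonal and ones elsewhere has an inverse with off-diagonal entries $1/(k-1)$. Hence $\operatorname{lcm}(1,\dots,d-1)$ divides $N_d(\Gamma)$. So no base change serves all curves and all degrees together.
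\end{Rem}

\section{Curves with any number of components}

\subsection{Global subdivisions}
Assume for now that the components of $C$ are smooth. Let $X$ be the metric graph obtained from $\Gamma$ by giving each edge length $1$. The cubical complex $X^d$ is the polyhedral complex of the toroidal embedding $\C^d$. A rational subdivision of $X^d$ defines a model over each $B_N$, described locally as in Section~\ref{sec:des}. Suppose that a subdivision is refined by the domains of linearity of a continuous, rational, piecewise affine function that is concave on each cell. Then the corresponding map of models is projective, and we call the refinement \emph{projective}. For these facts see \cite[Chapters II and IV]{KKMS}. For example, if $f$ and $g$ are continuous on $X^d$ and rational affine on each cell, then cutting along $f=g$ is projective, as the function $\min\{f,g\}$ shows.

We use the theorem of Knudsen, Mumford and Waterman \cite[Chapter III]{KKMS}: a rational polyhedral subdivision of a polytope in $\R^r$ has, for some $\nu$, a projective refinement that is a unimodular triangulation for $\frac1\nu\Z^r$. Apply it to $[0,\frac12]^{3b}$, cut by all the hyperplanes
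\begin{equation}\label{eq:all}
\textstyle\sum_c a_cu_c=k,\qquad a_c\in\{0,\pm1\},\ k\in\Z.
\end{equation}
We obtain an even integer $\nu$, depending only on $b$. By restriction to a face, we obtain for each $r\le3b$ a triangulation $\T_r$ of $[0,\frac12]^r$. It is unimodular for $\frac1\nu\Z^r$, it refines \eqref{eq:all}, and it is induced by a concave function.

\begin{Prop}\label{prop:uniform}
If the components of $C$ are smooth and $\min\{d,b_1(\Gamma)\}\le b$, then $\C^d$ has a projective semistable simultaneous resolution over $B_\nu$.
\end{Prop}

For large $d$, we map $X^d$ to a cube of bounded dimension and lift $\T_r$ without refining the lattice. The lifting combines two standard devices, chimney polytopes and pulling triangulations of polytopes of facet width one; see \cite[Section 2]{HPPS}.

\begin{proof}
Let $\|s\|$ denote the distance from $s$ to $\Z$. Suppose first that $d\le b$. The functions $\|p_i\|$ are continuous on $X^d$ and concave on each cube. They divide $X^d$ into smaller cubes, each of which they identify with $[0,\frac12]^d$, preserving the lattice. The pullback of $\T_d$ is projective and unimodular, and it refines every $\HH_Q$. We conclude by (T3) and Corollary~\ref{cor:minimal}.

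Suppose from now on that $b_1(\Gamma)\le b$.

\smallskip
\textbf{Step 1: strings.} Call two nonseparating edges equivalent if they lie on the same cycles. Orient the edges of each class along a cycle containing them. Two distinct equivalent edges $e,f$ form the support of a bond. This bond is orthogonal to the chosen cycle, so it equals $\pm(e-f)$. Thus each class is a string, which we call \emph{essential}. We regard each separating edge as a string by itself.

Let $r$ be the number of essential strings. Contract the separating edges and all but one edge of each essential string. The contracted edges contain no cycle, so the resulting graph has $r$ edges and the same first Betti number. It has no cut with one or two edges. So it has only one vertex, or else all its vertices have degree at least $3$. In both cases $r\le3b$.

\smallskip
\textbf{Step 2: folding.} For a string $c$ and $0\le j\le d$, define on the cube $e_1\times\dots\times e_d$
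\[
s_{c,j}:=\sum_{i\le j,\ e_i\in c}p_i,\qquad u_{c,j}:=\|s_{c,j}\|.
\]
Modulo $\Z$, the $s_{c,j}$ agree on the common faces of the cubes. So the $u_{c,j}$ are continuous functions on $X^d$.

By Corollary~\ref{cor:string} and Proposition~\ref{prop:blowup}, the subdivision by the conditions $s_{c,j}-s_{c,i}\in\Z$ is realized by blowups, so its model is projective. The $u_{c,j}$ are concave on its cells. Refine it by their domains of linearity, and then cut along $u_{c,i}=u_{c,j}$ for all $c,i,j$. Call the result $\PP_1$.

In a given cube, write $s_j:=s_{c,j}$ and $u_j:=u_{c,j}$, where $c$ is the string of $e_j$. The $s_j$ are unimodular coordinates. The walls of $\PP_1$ are given by $2s_j\in\Z$ and by $s_i\pm s_j\in\Z$ for $e_i,e_j$ in one string, and they include the facets of the cube. Hence on a maximal cell of $\PP_1$ we have $u_j=\pm s_j+\text{integer}$. In the coordinates $u_j$, the cell is the subset of $[0,\frac12]^d$ obtained by prescribing, for each string $c$, a total order on the $u_j$ with $e_j\in c$.

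\smallskip
\textbf{Step 3: resolving the Abel maps.} Define
\[
\psi:=(u_{c,d})_{c\text{ essential}}\col X^d\longrightarrow[0,\tfrac12]^r.
\]
This map is affine on the cells of $\PP_1$. Let $\PP_2$ be the projective refinement of $\PP_1$ by the inverse images of the simplices of $\T_r$. We have $\ell_\gamma=\sum_c\gamma(c)s_{c,d}$, where $\gamma(c)$ is the common coefficient of $\gamma$ on $c$. On a cell of $\PP_1$, this equals an integer plus a combination of the coordinates of $\psi$ with coefficients $0,\pm1$. Since $\T_r$ refines \eqref{eq:all}, the subdivision $\PP_2$ refines every $\HH_Q$.

\smallskip
\textbf{Step 4: cutting the fibers of $\psi$.} For each vertex $a$ of $\T_r$, let $\lambda_a$ be the function that is affine on each simplex, equals $1/\nu$ at $a$, and vanishes at the other vertices. It is $\nu$-integral on each simplex, by unimodularity. The coordinate $u_c$ of $[0,\frac12]^r$ satisfies
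\[
u_c=\sum_a\nu a_c\,\lambda_a,\qquad \tfrac12-u_c=\sum_a\nu(\tfrac12-a_c)\,\lambda_a,
\]
and also $\frac12=\sum_a\frac\nu2\lambda_a$. All these coefficients are nonnegative integers. So for each string $c$ we can fix a chain of functions on $[0,\frac12]^r$,
\[
0=f_{c,0}\le f_{c,1}\le\dots\le f_{c,L}=\tfrac12,
\]
in which each consecutive difference is one of the $\lambda_a$, and which contains $u_c$ if $c$ is essential. View these as functions on $X^d$ through $\psi$. Let $\PP_3$ be the projective refinement of $\PP_2$ obtained by cutting along $u_{c,j}=f_{c,l}$ for all $c,j,l$.

Let $\Pi$ be a maximal cell of $\PP_3$. Let $J$ consist of the largest index $j$ with $e_j\in c$, for each essential string $c$ occurring in the cube of $\Pi$. On $\Pi$, the map $\psi$ is the projection to the coordinates $(u_j)_{j\in J}$, its other coordinates being $0$. The image lies in a maximal simplex $\tau$ of the corresponding face of $[0,\frac12]^r$.

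For $j\notin J$ with $e_j\in c$, there is a unique $l(j)$ such that $f_{c,l(j)}<u_j<f_{c,l(j)+1}$ in the interior of $\Pi$. Write
\[
w_j:=u_j-f_{c,l(j)},\qquad \lambda_{a(j)}:=f_{c,l(j)+1}-f_{c,l(j)},
\]
so that $a(j)$ is a vertex of $\tau$. The $u_j$ for $j\in J$ and the $w_j$ for $j\notin J$ are coordinates preserving the lattice $\frac1\nu\Z^d$. In them, $\Pi$ is defined by
\begin{equation}\label{eq:cell}
\lambda_a\ge0\ \ (a\text{ a vertex of }\tau),\qquad 0\le w_j\le\lambda_{a(j)},\qquad w_i\le w_j.
\end{equation}
The last inequalities put a total order on each group of indices outside $J$ with the same string and the same value of $l$. The other order relations of Step 2 follow from \eqref{eq:cell}, because the chain $(f_{c,l})_l$ is increasing and contains $u_c$ when $c$ is essential.

We claim that the vertices of $\Pi$ are lattice points. Over a vertex $a$ of $\tau$, we have $w_j=0$ whenever $a(j)\ne a$. So the fiber of $\Pi$ over $a$ is a product of lattice simplices of the form $0\le w_{j_1}\le\dots\le w_{j_k}\le1/\nu$. Now take any point of $\Pi$. For each $a$ with $\lambda_a>0$ at this point, consider the point over $a$ with coordinates $w_j/(\nu\lambda_a)$ for $a(j)=a$, and $0$ for the other $j$. It satisfies \eqref{eq:cell}, and the given point is the convex combination of these points with weights $\nu\lambda_a$. The claim follows.

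\smallskip
\textbf{Step 5: triangulating.} Each inequality in \eqref{eq:cell} has the form $m\ge0$, where $m$ is $\nu$-integral and $m\le1/\nu$ on $\Pi$. Hence, in every cell of $\PP_3$, a vertex outside a facet is at lattice distance one from that facet. Order the vertices of $\PP_3$ and pull them in turn. That is, triangulate each cell recursively as the cone from its first vertex over the facets not containing that vertex. Each pulling is a projective refinement, given on each cell by the concave envelope of the indicator function of the vertex. By induction on the dimension, all the resulting simplices are unimodular for $\frac1\nu\Z^d$. By (T3), Step 3 and Corollary~\ref{cor:minimal}, the associated model over $B_\nu$ has the required properties.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We take $N:=2\nu$. Let $\C'$ be the minimal resolution of $\C\times_BB_2$. It is a regular smoothing over $B_2$ of a curve with smooth components, whose dual graph is obtained by bisecting each edge of $\Gamma$. This does not change the first Betti number. Proposition~\ref{prop:uniform} gives a projective semistable simultaneous resolution $W$ for $\C'$. It is also a model of $\C^d$ over $B_N$.

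Consider a point of $\C'$ over a node $e$ of $C$, and the function $x$ attached to $e$. Up to a unit and a power of $t^{1/2}$, it equals the function attached to that point if the point is a node, and it equals $1$ otherwise. So each $x_\gamma$ is locally the product of a unit, a power of $t^{1/2}$, and the monomial of the bisected cycle. Hence condition (2) of Theorem~\ref{thm:local} for $\C'$ implies the same condition for $\C$. Therefore $W$ is a simultaneous resolution for $\C$.
\end{proof}

\section{Curves for which no base change is needed}

In this section the components of $C$ are smooth. We will use the fact that a cycle of a minor of $\Gamma$ lifts to a cycle of $\Gamma$ with the same coefficients on the edges of the minor.

\subsection{Excluded minors}
We need two classical results. By Duffin \cite{Du}, if $\Gamma$ has no $K_4$ minor and $e,f$ are edges, then $\gamma(e)\gamma(f)$ is the same for all cycles $\gamma$ containing both. By Chartrand and Harary \cite{CH}, a graph with no $K_4$ minor and no $K_{2,3}$ minor has a plane embedding with all its vertices on the outer face.

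\begin{Lem}\label{lem:tree}
Assume that $\Gamma$ has no $K_4$ minor and no $G_3$ minor. Then there are an oriented tree $T$ whose edge set contains $E$, a set $V^\circ$ of vertices of $T$ containing all those that are not leaves, and subcurves $Y_a$ for $a\in V^\circ$, such that:
\begin{enumerate}
\item every cycle of $\Gamma$ is the signed incidence vector of a path in $T$;
\item for $e\in E$, the number $\delta Y_a(e)$ is $1$ if $a$ is the head of $e$ in $T$, is $-1$ if $a$ is its tail, and is $0$ otherwise.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $H$ be a block with at least two edges. It has no $K_4$ minor, so it is planar. Let $H^*$ be an oriented plane dual. Duality exchanges deletion and contraction, and the plane duals of $K_4$ and $K_{2,3}$ are $K_4$ and $G_3$. So $H^*$ has no $K_4$ minor and no $K_{2,3}$ minor. Embed $H^*$ again, now with all vertices on the outer face. Let $H'$ be the oriented dual of this embedding, and let $o$ be the vertex of $H'$ given by the outer face.

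The graphs $H$ and $H'$ have the same edges and the same cycle space, namely the cut space of $H^*$. Hence they have the same cycles and the same bonds as vectors, and $H'$ has no loop and no cut vertex. A cycle of $H'$ separates two vertices of $H^*$ in the plane, so it passes through $o$. Thus $H'\setminus o$ is a tree. Give each edge at $o$ its own new end in place of $o$. We obtain a tree $T_H$ in which the cycles of $H$ are paths. For a vertex $a\ne o$ of $H'$, the vector $\delta\{a\}$ is a bond of $H'$, hence of $H$, hence of $\Gamma$. Write it as $\delta Y_a$.

If $H$ is a single edge, take $T_H:=H':=H$, let $o$ be one of its ends, and define $Y_a$ in the same way. Let $V^\circ$ be the disjoint union, over all blocks, of the vertices of $H'$ other than $o$. Finally, join the trees $T_H$ into one tree by new edges with ends in $V^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
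Clearly (1) implies (2). If (2) holds, then $N_d(\Gamma)=1$ by Corollary~\ref{cor:minimal} and Theorem~\ref{thm:B}. Consider two disjoint edges of $K_4$, and one edge on each side of $G_3$. Suitable cycles restrict to these edges as the rows of
\[
\begin{pmatrix}1&1\\1&-1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix},
\]
respectively. Both determinants equal $-2$, so neither inverse is integral. Thus (2) implies (3).

Assume (3). By Proposition~\ref{prop:blowup} and Corollary~\ref{cor:minimal}, it suffices to give a sequence of elementary divisors and, for each $Q$, a tree $T_Q$ satisfying (a) and (b), such that each nonzero $\ell_\gamma$ is the form of a path in $T_Q$.

\smallskip
\textbf{Case 1: $d=2$.} Take the diagonal, then the products $Y\times Y$ such that $\delta Y$ is a bond, and then all products of two components. Only points $Q=(e_1,e_2)$ consisting of two nodes need attention. Let $T_Q$ be a path with two edges, oriented so that (a) holds. Condition (b) is empty. We must check that the first active divisor has sign $-\gamma(e_1)\gamma(e_2)$ whenever a cycle $\gamma$ contains $e_1$ and $e_2$.

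This is clear if $e_1=e_2$. Otherwise, take a spanning tree containing $\gamma\setminus\{e_1\}$ and remove $e_2$. The two parts define a bond containing both edges. So the first active divisor is $Y\times Y$ for some bond $\delta Y$. As $Y$ and $Y^c$ are connected, there is a cycle $\gamma'$ meeting this bond exactly in $e_1$ and $e_2$. From $\langle\gamma',\delta Y\rangle=0$ and Duffin's theorem we get
\[
\delta Y(e_1)\,\delta Y(e_2)=-\gamma'(e_1)\gamma'(e_2)=-\gamma(e_1)\gamma(e_2).
\]

\smallskip
\textbf{Case 2: $d\ge3$.} Take $T$ as in Lemma~\ref{lem:tree}. Give each vertex $a$ of $T$ a color $\kappa_a\in\{\pm1\}$, so that adjacent vertices have opposite colors. The sequence is as follows, with ties broken arbitrarily:
\begin{itemize}
\item first the diagonals $\Delta_{ij}$, in increasing order of $|i-j|$;
\item then the products $(Y_a\times Y_{a'})_{ij}$, for $a,a'\in V^\circ$ and $i<j$, in increasing lexicographic order of
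\begin{equation}\label{eq:key}
\bigl(\operatorname{dist}_T(a,a'),\ \kappa_a\,i+\kappa_{a'}\,j\bigr).
\end{equation}
\end{itemize}

To define $T_Q$, replace each edge $e$ of $T$ by a path whose edges are the indices $i\in I$ with $e_i=e$. Orient these edges like $e$, and let the indices increase from the end of color $1$ to the end of color $-1$. If there is no such index, contract $e$. By Lemma~\ref{lem:tree}(1), each nonzero $\ell_\gamma$ is the form of a path in $T_Q$.

If $e_i=e_j$, then $\epsilon_{ij}=1$ and the first active divisor is $\Delta_{ij}$. A proper subpath $[i',j']$ has $e_{i'}=e_{j'}$ and $|i'-j'|<|i-j|$. So (a) and (b) hold for this pair.

If $e_i\ne e_j$, let $a$ and $a'$ be the ends of $e_i$ and $e_j$ that are closest to each other in $T$. They are not leaves. By Lemma~\ref{lem:tree}(2), the active products of the pair correspond to the choices of an end of $e_i$ and an end of $e_j$ in $V^\circ$. So the first one is $(Y_a\times Y_{a'})_{ij}$. The path from $e_i$ to $e_j$ traverses $e_i$ towards $a$, and $e_j$ away from $a'$. Hence $\epsilon_{ij}=-\delta Y_a(e_i)\,\delta Y_{a'}(e_j)$, which is (a).

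For (b), let $[i',j']\subsetneq[i,j]$. If $e_{i'}=e_{j'}$, the first active divisor of $\{i',j'\}$ is a diagonal. If $e_{i'}\ne e_{j'}$ and $\{e_{i'},e_{j'}\}\ne\{e_i,e_j\}$, the first entry of \eqref{eq:key} is smaller for $\{i',j'\}$. In the remaining case we may assume $e_{i'}=e_i$ and $e_{j'}=e_j$. Then $i'$ is at least as close to $a$ as $i$ is, and $j'$ is at least as close to $a'$ as $j$ is. So $\kappa_ai'\le\kappa_ai$ and $\kappa_{a'}j'\le\kappa_{a'}j$, and one inequality is strict. The second entry of \eqref{eq:key} is therefore smaller.
\end{proof}

\begin{Rem}\label{rem:optimal}
If $N_d(\Gamma)=1$ and $d\ge2$, Theorems~\ref{thm:B} and~\ref{thm:C} give a semistable simultaneous resolution over $B$. For $d=1$, Theorem~\ref{thm:local} shows that $\C$ itself is one, in agreement with \cite[Theorem B]{AAP}. For $d=2$, the hyperplanes \eqref{eq:all} cut $[0,\frac12]^2$ into two triangles that are unimodular for $\frac12\Z^2$. So the first paragraph of the proof of Proposition~\ref{prop:uniform} applies with $\nu=2$. Hence in degree $2$ the least possible $N$ is $N_2(\Gamma)$. It equals $2$ if $\Gamma$ has a $K_4$ minor, and $1$ otherwise.
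\end{Rem}

\subsection{Recursive resolutions}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Assume (1). Since the modifications are small, all components of the special fiber of $W_d$ have multiplicity one. Let $\dot\C$ be the smooth locus of $\C/B$. A small proper birational map to a regular scheme is an isomorphism, by van der Waerden's purity theorem \cite[21.12.12]{EGA}. By induction, $W_{d+m}$ contains $W_d\times_B\dot\C^m$ as an open subscheme. Restrict $\alpha^{d+m}_\L$ along sections $\tau_1,\dots,\tau_m$ of $\dot\C/B$. We find that $\alpha^d_{\L'}$ extends to $W_d$ for
\[
\L'=\L(m\sigma-\tau_1-\dots-\tau_m).
\]
The classes of the divisors $\sigma-\tau$ generate the degree class group, and they do so as a monoid because the group is finite. By Remark~\ref{rem:classes} and Corollary~\ref{cor:minimal}, each $W_d$ is a simultaneous resolution.

Suppose that $\Gamma$ has a $G_2$ minor. Let $e_3$ be its simple side, and let $e_1$ and $e_2$ be edges on the two doubled sides, all oriented around the triangle. There are cycles with coefficients $(1,0,1)$, $(0,1,1)$ and $(1,1,1)$ on $(e_1,e_2,e_3)$. Apply Theorem~\ref{thm:local} to $W_3$ with the first two cycles, and to $W_2$ with the third. Since $W_3$ maps to $W_2$, the ideals
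\[
(x_1x_3,t),\qquad(x_2x_3,t),\qquad(x_1x_2,t)
\]
are all invertible on $W_3$ over a neighborhood $U$ of $Q=(e_1,e_2,e_3)$. By (T4), $W_3$ dominates over $U$ the scheme $U_\PP$ defined by the planes $p_1+p_3=1$, $p_2+p_3=1$ and $p_1+p_2=1$. These planes meet at $(\frac12,\frac12,\frac12)$. By (T2), the special fiber of $W_3$ has a component of even multiplicity, a contradiction. This proves (2).

Assume (2). Let $H$ be a block containing a cycle. Let $\Theta\subset H$ be maximal among the subgraphs that are unions of at least two internally disjoint paths joining two vertices $a,a'$. Suppose that $\Theta\ne H$. Since $H$ has no cut vertex, there is a path $L$ in $H$ that meets $\Theta$ only in its two distinct ends. By maximality, $\Theta$ consists of at least three paths, and one end $v$ of $L$ is interior to one of them. After exchanging $a$ and $a'$ if necessary, we can contract a segment of one of the paths, avoiding $a$ and $v$, so that the other end of $L$ becomes $a'$. We now have two paths from $v$ to $a'$, two from $a$ to $a'$, and one from $a$ to $v$, all internally disjoint. They give a $G_2$ minor. Hence $\Theta=H$, which proves (3).

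Assume (3). In each block, orient all the paths from one of the two vertices to the other. Each path is then a string, and $\Gamma$ has no directed cycle. For $e\in E$, let $Z_e$ consist of $e^+$ and the vertices reachable from it by directed paths. Then $\delta Z_e\ge0$ and $\delta Z_e(e)=1$. Set $W_1:=\C$. For $j\ge2$, obtain $W_j$ from $W_{j-1}\times_B\C$ by blowing up the strict transforms of the following divisors:
\begin{itemize}
\item first the sequence $\mathbf S_j$;
\item then, for $i=1,2,\dots,j-1$, the products $(Z_e\times Z_f)_{ij}$ for all $e,f\in E$.
\end{itemize}
Blowups commute with flat base change, so $W_d$ is obtained from $\C^d$ by concatenating these sequences for $j=2,\dots,d$.

Let $T_Q$ be the tree obtained from $T_Q^{\mathrm{str}}$ by identifying the initial vertices of its paths. Every cycle is the difference of two strings, so each nonzero $\ell_\gamma$ is the form of a path in $T_Q$. For pairs in one string, (a) and (b) hold as in Corollary~\ref{cor:string}. Let $i<j$ belong to different strings. Then $\epsilon_{ij}=-1$, and the first active divisor is a product $(Z_e\times Z_f)_{ij}$, which has sign $1$. This is (a). All edges of $[i,j]$ are at most $j$, so a pair in $[i,j]$ not containing $j$ is treated in the construction of $W_{j-1}$. Consider a pair $\{i',j\}$ in $[i,j]$ with $i'\ne i$. Either it lies in one string and is treated by $\mathbf S_j$, or $i'$ belongs to the string of $i$ and $i'<i$. This gives (b).

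By Proposition~\ref{prop:blowup} and Corollary~\ref{cor:minimal}, each $W_d$ is a semistable simultaneous resolution, and it is small over $\C^d$. Hence it is small over $W_{d-1}\times_B\C$. This proves (1) and the last statement of the theorem.
\end{proof}

\end{document}
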